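\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Perfectoid towers from prisms by cancelling $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ishizuka's theorem that a transversal prism with $p$-root closed reduction generates a perfectoid tower, including the description of the tilt and the completed colimit. The argument cancels $p$ in the terms of the tower, and needs neither distinguished elements nor a Zariskian condition on the ambient ring. It therefore applies to polynomial rings, so the towers attached to $\delta$-rings are obtained without a base change theorem.
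\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix a prime $p$. The \emph{perfectoid towers} of Ishiro--Nakazato--Shimomoto \cite{INS} approximate a perfectoid ring by a sequence of smaller rings, often Noetherian, to which tilting still applies. A given ring need not start such a tower \cite{Yam}. A large supply comes from the \emph{prisms} of Bhatt--Scholze \cite{BS}, through a theorem of Ishizuka.

The purpose of this paper is to simplify the proof of that theorem, which reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{Ish}; special case of Theorem \ref{Main}}]\label{IntroPrism}
Suppose that $(A,(d))$ is a prism, that the sequence $p,d$ is regular on $A$, and that $A/pA$ is $p$-root closed in $(A/pA)[1/d]$. Then
\[
A/dA \xrightarrow{\varphi} A/\varphi(d)A \xrightarrow{\varphi} A/\varphi^2(d)A \xrightarrow{\varphi} \cdots
\]
is a perfectoid tower arising from $(A/dA,(p))$, and its transition maps are injective. Its $p$-completed colimit is $(A_{\perf}/dA_{\perf})^{\wedge_p}$, where $A_{\perf}:=\colim_\varphi A$. Its tilt is the Frobenius tower
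\[
A/pA \xrightarrow{F} A/pA \xrightarrow{F} A/pA \xrightarrow{F} \cdots .
\]
\end{theorem}

We also recover the more detailed version for Zariskian prisms, \cite[Theorem 4.5]{Ish} (see \S\ref{SecRefined}). Ishizuka's second theorem becomes another special case of Theorem \ref{Main}.

\begin{theorem}[{\cite[Theorem 1.2]{Ish}; see Corollary \ref{Delta}}]\label{IntroDelta}
Suppose that a $\delta$-ring $R$ is $p$-torsion-free and $p$-adically complete, with $R/pR$ reduced. Then
\[
\{R\otimes_\Z\Z[p^{1/p^i}]\}_{i\ge0}
\quad\text{and}\quad
\{R\otimes_\Z\Z[\zeta_{p^{i+1}}]\}_{i\ge0}
\]
are perfectoid towers under the maps $\varphi\otimes(\text{inclusion})$, and these maps are injective. The $p$-completed colimits are $(R_{\perf}\otimes_\Z\Z[p^{1/p^\infty}])^{\wedge_p}$ and $(R_{\perf}\otimes_\Z\Z[\zeta_{p^\infty}])^{\wedge_p}$. Both tilts are the Frobenius tower of $(R/pR)[[T]]$.
\end{theorem}

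Most axioms of a perfectoid tower concern only its reduction modulo $p$. The prism condition $p\in(d,\varphi(d))$ is needed for just one point: $d^p$ and $p$ must generate the same ideal of $A/\varphi(d)A$. In \cite[Lemma 4.1]{Ish} this is deduced from the invertibility of $\delta(d)$ in $A$, which comes from the theory of distinguished elements \cite[Lemma 2.25]{BS} and requires $A$ to be $(p,d)$-Zariskian. To meet that requirement, the proof of Theorem \ref{IntroDelta} builds a prism from a localized tensor product and proves a base change theorem for it \cite[\S5.1]{Ish}.

We observe that $\delta(d)$ only has to be invertible \emph{modulo $d$}, and that this is what remains of the prism condition when $p$ is cancelled in $A/dA$. Distinguished elements and the Zariskian condition on $A$ then drop out. Theorem \ref{IntroDelta} is the case $A=R[X]$, so the localization and the base change theorem drop out too. We also work without the auxiliary rings $A^{1/p^i}$ and their comparison diagrams. The only lemma left is Lemma \ref{Cancel}, and the only outside input to Theorem \ref{IntroPrism} is the standard passage from derived to classical completeness (Fact \ref{Complete}).

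The part of the argument that takes place modulo $p$ is Ishizuka's: the identification of the Frobenius projections with quotient maps, the use of $p$-root closedness, and the computation of the tilt. Our injectivity argument is a shortened form of \cite[Lemma 3.8]{Ish}. For Zariskian prisms, the conclusion of Lemma \ref{Cancel}(2) is known from \cite[Lemma 3.1]{BS}. All of these are proved below, and no result of \cite{Ish} is assumed.

Among related works, Ishiro--Shimomoto \cite{IS} construct the first tower of Theorem \ref{IntroDelta} without prisms, for a class of Noetherian local rings. Hayashi \cite{Ha1,Ha2} separates the Zariskian axiom from the others, reformulates the torsion axiom, and shows that every separated perfectoid tower has injective transition maps. The torsion axiom is vacuous for the towers above, and we do not use these results. We know of no earlier proof of Theorem \ref{IntroPrism} other than that of \cite{Ish}.

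\section{Prisms and Perfectoid Towers}

This section collects the definitions. Rings are commutative. A ring is \emph{$J$-Zariskian}, for an ideal $J$, if $1+J$ consists of units. For a non-zero-divisor $d$ of a ring $B$, we call $B$ \emph{$p$-root closed in $B[1/d]$} if it contains each $x\in B[1/d]$ with $x^p\in B$.

\begin{definition}[{\cite{BS}, \cite{Ish}}]
A \emph{Frobenius lift} on a ring $A$ is a ring endomorphism $\varphi$ with $\varphi(a)\equiv a^p \bmod pA$ for all $a$. A $\delta$-ring has the Frobenius lift $\varphi(a)=a^p+p\delta(a)$, and on a $p$-torsion-free ring the two structures are equivalent.

An \emph{orientable prism} (resp.\ \emph{orientable Zariskian prism}) $(A,(d))$ consists of a $\delta$-ring $A$ and a non-zero-divisor $d$ such that $p\in(d,\varphi(d))$ and $A$ is derived $(p,d)$-complete (resp.\ $(p,d)$-Zariskian).
\end{definition}

\begin{fact}\label{Complete}
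Let $f,g\in A$. If $A$ is derived $f$-complete and $f$ is a non-zero-divisor on $M:=A/gA$, then $M\cong\varprojlim_n M/f^nM$. Indeed, cokernels preserve derived completeness \cite[Tag 091U]{Stacks}, and the derived completion of an $f$-torsion-free module is its classical completion \cite[Tag 091Z]{Stacks}.
\end{fact}

We need perfectoid towers only for the ideal $I_0=(p)$. Axiom (a) of \cite{INS} then holds automatically, and we keep the original labels for the rest.

\begin{definition}[{\cite[Definitions 3.4 and 3.21]{INS}}]
Consider ring maps $R_0\xrightarrow{t_0}R_1\xrightarrow{t_1}\cdots$, with reductions $\bar t_i\colon\bar R_i\to\bar R_{i+1}$ modulo $p$. They form a \emph{perfectoid tower arising from $(R_0,(p))$} if the following hold for all $i\ge0$.
\begin{enumerate}
\item[(b)] The map $\bar t_i$ is injective.
\item[(c)] The Frobenius of $\bar R_{i+1}$ equals $\bar t_i\circ F_i$ for some $F_i\colon\bar R_{i+1}\to\bar R_i$. This map is unique by (b), and is called the \emph{Frobenius projection}.
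\item[(d)] The map $F_i$ is surjective.
\item[(e)] The ring $R_i$ is $p$-Zariskian.
\item[(f)] There is a principal ideal $I_1\subseteq R_1$, independent of $i$, with $I_1^p=pR_1$ and $\ker F_i=I_1\bar R_{i+1}$.
\item[(g)] We have $R_i[p^\infty]=R_i[p]$, and some bijection $R_{i+1}[p^\infty]\to R_i[p^\infty]$ is compatible with $F_i$ under reduction modulo $p$.
\end{enumerate}
\end{definition}

\begin{definition}[{\cite[Definitions 3.25, 3.27 and 3.34]{INS}}]\label{DefTilt}
The \emph{tilt} of such a tower consists of the rings
\[
R_i^{s.\flat}:=\varprojlim\bigl(\cdots\xrightarrow{F_{i+1}}\bar R_{i+1}\xrightarrow{F_i}\bar R_i\bigr)
\]
and the maps $(x_k)_{k\ge i}\mapsto(\bar t_k(x_k))_{k\ge i}$. The \emph{perfectoid pillars} are the unique principal ideals $I_i\subseteq R_i$ containing $p$ that continue $I_0=pR_0$ and $I_1$ and satisfy $F_i(I_{i+1}\bar R_{i+1})=I_i\bar R_i$. The \emph{small tilt} of $I_i$ is $I_i^{s.\flat}:=\ker(R_i^{s.\flat}\to R_i/I_i)$.
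\end{definition}

\section{Construction of Perfectoid Towers from Frobenius Lifts}

In this section we prove Theorem \ref{IntroPrism} under weaker hypotheses, and then add the remaining assertions of \cite[Theorem 4.5]{Ish}.

\subsection{The tower and its tilt}

\begin{notation}\label{Setup}
Let $A$ be a ring with a Frobenius lift $\varphi$, put $B:=A/pA$, and let $d\in A$ satisfy:
\begin{enumerate}
\item[(H1)] $p$ is a non-zero-divisor on $A$, and $d$ is a non-zero-divisor on $B$;
\item[(H2)] $p\in(d,\varphi(d))$.
\end{enumerate}
Put $R_i:=A/\varphi^i(d)A$, and let $t_i\colon R_i\to R_{i+1}$ be induced by $\varphi$. We write $d$ also for its residue class in any quotient of $A$. Since $\varphi^i(d)\equiv d^{p^i}\bmod pA$, the reduction of this tower modulo $p$ is
\begin{equation}\label{ModP}
B/dB\xrightarrow{x\mapsto x^p}B/d^pB\xrightarrow{x\mapsto x^p}B/d^{p^2}B\xrightarrow{x\mapsto x^p}\cdots .
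\end{equation}
\end{notation}

\begin{lemma}\label{Cancel}
In Notation \ref{Setup}, the following hold.
\begin{enumerate}
\item Every $R_i$ is $p$-torsion-free.
\item We have $(d^p,\varphi(d))=(p,\varphi(d))$ in $A$; that is, $d^pR_1=pR_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): If $px=\varphi^i(d)y$ in $A$, then $d^{p^i}y=0$ in $B$, so $y=pz$ for some $z$. Cancelling $p$ gives $x=\varphi^i(d)z$.

(2): Write $\varphi(d)=d^p+pu$ and $p=ad+b\varphi(d)$. In $R_0$ we get $p=pbu$, so $bu=1$ there by (1). Thus $u$ is a unit modulo $d$, and hence modulo $d^p$. Therefore $(d^p,\varphi(d))=(d^p,pu)=(d^p,p)=(p,\varphi(d))$.
\end{proof}

\begin{theorem}\label{Main}
In Notation \ref{Setup}, suppose that $B$ is $p$-root closed in $B[1/d]$ and that every $R_i$ is $p$-Zariskian.
\begin{enumerate}
\item The tower $(\{R_i\},\{t_i\})$ is a $p$-torsion-free perfectoid tower arising from $(R_0,(p))$, with $I_1=dR_1$. If $R_i$ is $p$-adically separated, then $t_i$ is injective.
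\item Its tilt is the Frobenius tower $\widehat B\xrightarrow{F}\widehat B\xrightarrow{F}\cdots$ of the $d$-adic completion $\widehat B$ of $B$, and $\widehat B$ is reduced.
\item Its $p$-completed colimit is $(A_{\perf}/dA_{\perf})^{\wedge_p}$, where $d$ is taken in the initial term of $A_{\perf}=\colim_\varphi A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1): If $x\in B$ and $x^p\in d^{p^{i+1}}B$, then $(x/d^{p^i})^p\in B$, so $x\in d^{p^i}B$. By \eqref{ModP}, this is (b). The quotient map
\[
F_i\colon B/d^{p^{i+1}}B\longrightarrow B/d^{p^i}B
\]
followed by $\bar t_i$ is the Frobenius, which gives (c) and (d). Its kernel is generated by $d^{p^i}$, the image of $d\in R_1$ in $\bar R_{i+1}$ along the tower. With Lemma \ref{Cancel}(2), this gives (f) for $I_1=dR_1$. Axiom (e) is assumed, and (g) is vacuous by Lemma \ref{Cancel}(1).

Let $K=\ker t_i$. By (b), each element of $K$ has the form $py$, and then $y\in K$ because $R_{i+1}$ is $p$-torsion-free. Hence $K=pK\subseteq\bigcap_n p^nR_i$.

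(2): As the $F_k$ are the quotient maps, $R_i^{s.\flat}=\varprojlim_{k\ge i}B/d^{p^k}B=\widehat B$. The transition map is the limit of the maps in \eqref{ModP}, which is the Frobenius of $\widehat B$. It is injective by (b), so $\widehat B$ is reduced.

(3): Colimits commute with quotients, so $\colim_i R_i=A_{\perf}/dA_{\perf}$. Now take $p$-adic completions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroPrism}]
Conditions (H1) and (H2) hold by assumption. By Lemma \ref{Cancel}(1) and Fact \ref{Complete}, each $R_i$ is $p$-adically complete and separated, and in particular $p$-Zariskian. Fact \ref{Complete} with $(f,g)=(d,p)$ gives $\widehat B=B$. Apply Theorem \ref{Main}.
\end{proof}

\subsection{Pillars and the perfection}\label{SecRefined}

The next statements are not needed for Theorems \ref{IntroPrism} and \ref{IntroDelta}. To recognize a perfectoid ring we use \cite[Lemmas 3.9 and 3.10]{BMS}: if $S$ is $\varpi$-adically complete for a non-zero-divisor $\varpi$ with $p\in\varpi^pS$, and the $p$-th power map $S/\varpi S\to S/\varpi^pS$ is bijective, then $S$ is perfectoid.

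\begin{proposition}\label{Refined}
Keep the hypotheses of Theorem \ref{Main}.
\begin{enumerate}
\item We have $I_i=dR_i$ for $i\ge1$, and $I_i^{s.\flat}=d\widehat B$ for $i\ge0$.
\item The $p$-completed colimit $S$ is a perfectoid ring. It is isomorphic to $A_\infty/dA_\infty$, where $A_\infty$ is the $(p,d)$-adic completion of $A_{\perf}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): Let $i\ge1$. Applying $\varphi^{i-1}$ to $p\in(d^p,\varphi(d))$ gives $p\in\varphi^{i-1}(d)^pR_i\subseteq(d,p^2)R_i$. As $R_i$ is $p$-Zariskian, $p\in dR_i$. Since $F_i(d)=d$, the ideals $dR_i$ satisfy Definition \ref{DefTilt}. Thus $R_i/I_i=B/dB$ for all $i\ge0$, and the kernel of $\widehat B\to B/dB$ is $d\widehat B$.

(2): The ring $S$ is $p$-torsion-free, being the $p$-adic completion of such a ring. The image $\varpi\in S$ of $d\in R_1$ satisfies $\varpi^pS=pS$, so $\varpi$ is a non-zero-divisor and $S$ is $\varpi$-adically complete. The $p$-th power map $S/\varpi S\to S/pS$ is the map $B_{\perf}/(d^{1/p})\to B_{\perf}/(d)$, which is bijective because $B_{\perf}:=\colim_F B$ is perfect. Hence $S$ is perfectoid.

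Put $P=A_{\perf}$. Each sequence $p,\varphi^i(d)$ satisfies (H1) on $A$, so $p,d$ satisfies it on $P$. Thus $d$ is a non-zero-divisor on every $P/p^nP$, and
\[
0\to P/(p^n,d^n)\xrightarrow{\ d\ }P/(p^n,d^{n+1})\to P/(p^n,d)\to0
\]
is exact. The transition maps in $n$ are surjective, so the limit $0\to A_\infty\xrightarrow{d}A_\infty\to S\to0$ is exact.
\end{proof}

\begin{remark}[Zariskian prisms]
Let $(A,(d))$ be a Zariskian prism with $p,d$ regular and $B$ $p$-root closed in $B[1/d]$. Each $R_i$ is $p$-Zariskian as a quotient of $A$. It is $p$-adically separated if $A$ is Noetherian, by Krull's intersection theorem, or if $A$ is derived $p$-complete, by Fact \ref{Complete}. So Theorem \ref{Main} and Proposition \ref{Refined} give all six assertions of \cite[Theorem 4.5]{Ish}. The ring written $A^{1/p^i}$ there is the colimit of a chain of $i$ maps $\varphi\colon A\to A$. This is the last term of the chain, so $A^{1/p^i}/dA^{1/p^i}$ is our $R_i$.
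\end{remark}

\begin{remark}[Crystalline prisms]\label{Crystalline}
The statement of \cite[Theorem 4.5]{Ish} closes with a note on the case $d=p$. Here the tower is $B\xrightarrow{F}B\xrightarrow{F}\cdots$, and (b) says that $B$ is reduced. The note must therefore be read with reducedness in place of $p$-root closedness (see Example \ref{ExCrystalline}), and without the claim of $p$-torsion-freeness.

For reduced $B$ the transition maps are injective, and the axioms hold with $F_i=\mathrm{id}$, $I_1=0$, and the identity as the bijection in (g). The tower is its own tilt, and all pillars and their small tilts are $0=dB$. The colimit is the perfect ring $B_{\perf}=A_{\perf}/pA_{\perf}=A_\infty/pA_\infty$.
\end{remark}

\section{Perfectoid Towers from \texorpdfstring{$\delta$}{delta}-rings}

We now apply Theorem \ref{Main} to a polynomial ring. Choose compatible roots $p^{1/p^i}$ and compatible primitive roots of unity $\zeta_{p^i}$ in $\overline{\Q}$.

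\begin{corollary}[{cf.\ \cite[Corollary 5.5]{Ish}}]\label{Delta}
Suppose that a $\delta$-ring $R$ is $p$-torsion-free and $p$-Zariskian, with $R/pR$ reduced. Then the two towers of Theorem \ref{IntroDelta} are perfectoid, with the tilts and $p$-completed colimits stated there. Their transition maps are injective if $R$ is $p$-adically separated.
\end{corollary}

\begin{proof}
Extend $\varphi$ to $A=R[X]$ by $\varphi(X)=X^p$, and take
\[
d=X-p\qquad(\text{resp. } d=1+X+\cdots+X^{p-1}).
\]
Then $\varphi^i(d)$ is the minimal polynomial over $\Q$ of $p^{1/p^i}$ (resp.\ $\zeta_{p^{i+1}}$), so $\{R_i\}$ is the tower in question. Each $R_i$ is finite free over $R$. It is therefore $p$-Zariskian, and it is $p$-adically separated if $R$ is.

Modulo $d$ we have $\varphi(d)\equiv-p(1-p^{p-1})$ (resp.\ $\varphi(d)\equiv p$), which gives (H2). Put $T=X$ (resp.\ $T=X-1$). Then $B=(R/pR)[T]$, and $d=T$ (resp.\ $d=T^{p-1}$) in $B$. This gives (H1) and $\widehat B=(R/pR)[[T]]$. If a Laurent polynomial in $B[1/d]$ has lowest term $cT^m$, its $p$-th power has lowest term $c^pT^{pm}$, because $R/pR$ is reduced. So $B$ is $p$-root closed in $B[1/d]$, and Theorem \ref{Main} applies. The colimits have the stated form because tensor products commute with filtered colimits.
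\end{proof}

\section{Examples}

We end with three examples concerning the hypotheses. In the first, Theorem \ref{Main} applies although $d$ is not distinguished.

\begin{example}
Take $p=2$, $A=\Z_2[X]$ and $d=X-2$, as in Corollary \ref{Delta}. Then $\delta(d)=2X-3$. This is not a unit of $A$, but it equals $1$ modulo $d$.
\end{example}

The second shows that separatedness cannot be omitted from Theorem \ref{Main}(1), even for Zariskian prisms.

\begin{example}
Let $C=\Z_p[[T]]$ with $\varphi(T)=T^p$, and let $A=C\oplus C[1/p]\varepsilon$ with $\varepsilon^2=0$. Put $\varphi(a+m\varepsilon)=\varphi(a)$ and $d=T-p$. The ring $A$ is local and $p$-torsion-free, with $A/pA=\F_p[[T]]$, and $(A,(d))$ is a Zariskian prism to which Theorem \ref{Main} applies. However, $t_0$ kills the non-zero element $\varepsilon$ of $R_0=\Z_p\oplus\Q_p\varepsilon$.
\end{example}

The third shows that reducedness in Remark \ref{Crystalline} is not automatic.

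\begin{example}\label{ExCrystalline}
Let $A=\Z_p[\varepsilon]/(\varepsilon^2)$ with $\varphi(\varepsilon)=0$. Then $(A,(p))$ is a crystalline prism. The Frobenius of $A/pA$ kills $\varepsilon$, so its tower fails (b).
\end{example}

\end{document}
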